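\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cok}{cok}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
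\newcommand{\ZZ}{\mathbf{Z}}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[Hodge symmetry in large residue characteristic]{Hodge symmetry for rigid varieties\\ in large residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hansen and Li asked whether smooth proper rigid spaces with projective reduction satisfy Hodge symmetry. Achinger proved this over discretely valued fields of residue characteristic zero, and Petrov found counterexamples over $\QQ_p$ for every $p$. We show that the answer is positive whenever the residue characteristic is zero or large in terms of the dimension and the degree of the reduction. The base field and the singularities of the reduction are arbitrary. The proof places all formal models of given dimension and degree in one noetherian family over $\ZZ$. We also show that the bound on the residue characteristic must grow at least linearly with the degree, already for fourfolds with good reduction.
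\end{abstract}

\maketitle

\section{Introduction}

The Hodge numbers $h^{i,j}(X)=\dim H^j(X,\Omega^i_X)$ of a smooth projective variety in characteristic zero satisfy Hodge symmetry:
\begin{equation} \label{eqn:HS}
  h^{i,j}(X)=h^{j,i}(X) \qquad (i,j\geq 0).
\end{equation}
In characteristic $p$ this can fail \cite{Serre}, but only if $p$ is bounded in terms of the dimension and the degree of $X$. Indeed, the varieties of given dimension and degree are parametrized by a scheme of finite type over $\ZZ$, in which the locus where \eqref{eqn:HS} fails is constructible and has no point of characteristic zero. Our aim is a theorem of the same kind in rigid analytic geometry. There the relevant prime is the residue characteristic. The spaces need not be algebraic, so they cannot be spread out in the usual way (cf.\ \cite[\S 1]{PetrovZavyalov}).

Let $K$ be a non-archimedean field with valuation ring $\cO_K$ and residue field $k$. Following Li \cite{Li}, a proper rigid space over $K$ has \emph{projective reduction} if the special fiber of one of its formal models is projective. For smooth such spaces over $p$-adic fields, Hansen and Li \cite{HansenLi} proved that $h^{1,0}=h^{0,1}$ and asked whether \eqref{eqn:HS} holds in all degrees; see also \cite[Conjecture~2.4]{ScholzeICM}. The main positive result is due to Achinger.

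\setcounter{thmi}{-1}
\begin{thmi}[{\cite[Theorem~1]{Achinger}}] \label{thmi:achinger}
Suppose that $K$ is discretely valued of characteristic zero and that $k$ is perfect. Let $X$ be the generic fiber of a semistable formal $\cO_K$-scheme with projective special fiber $Y$. Then \eqref{eqn:HS} holds for $i+j=1$. It holds for all $i,j$ if $k$ has characteristic zero, if $Y$ is smooth and ordinary, or if all strata of $Y$ have torsion-free crystalline cohomology and projective liftings with torsion-free Hodge cohomology whose cohomology is spanned by algebraic cycles.
\end{thmi}

In general the answer is negative. For every $p$, Petrov \cite{Petrov} found counterexamples over $\QQ_p$ with good projective reduction. What remains true for good reduction over a $p$-adic field is the relation
\begin{equation} \label{eqn:linear}
  \sum_{i+j=q}(i-j)\,h^{i,j}(X)=0 \qquad (q\geq 0),
\end{equation}
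see \cite[Proposition~2.1]{Petrov} and \cite[Theorem~2]{Achinger}. A recent comparison of polygons by Yang \cite[Theorem~1.2]{Yang} also allows one to replace ``ordinary'' by ``Hodge--Witt'' in Theorem~\ref{thmi:achinger}.

Thus in mixed characteristic the results that cover all degrees restrict both the singularities of the reduction and the action of Frobenius on its cohomology. We show that neither restriction is needed for large $p$. Say that $X$ has \emph{projective reduction of degree $\leq d$} if it has a formal model whose special fiber, with its scheme structure, is isomorphic to a closed subscheme of degree $\leq d$ of some projective space over $k$. The special fiber may be non-reduced, and $\cO(1)$ is not required to lift to the model.

\begin{thmi}[Hodge symmetry for almost all primes] \label{thmi:HS}
For all $n$ and $d$ there is an integer $p_0=p_0(n,d)$ with the following property. Let $K$ be any non-archimedean field whose residue characteristic is zero or greater than $p_0$. Let $X$ be a smooth proper rigid space over $K$ of pure dimension $n$, with projective reduction of degree $\leq d$. Then (Theorem~\ref{thm:HS}):
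\begin{enumerate}[\hphantom{xxx}(a)]
  \item $h^{i,j}(X)=h^{j,i}(X)$ for all $i,j\geq 0$.
  \item There is a class $\omega\in H^1(X,\Omega^1_X)$ such that
  \[
    \omega^{n-i-j}\colon H^j(X,\Omega^i_X)\to H^{n-i}(X,\Omega^{n-j}_X)
  \]
  is an isomorphism whenever $i+j\leq n$.
\end{enumerate}
\end{thmi}

The field $K$ need not be discretely valued or of characteristic zero, and $p_0$ does not depend on its ramification. We deduce the theorem from the case $K=\CC(\!(t)\!)$, treated in \cite{Achinger}, by means of the following result, which holds at all primes.

\begin{thmi}[Boundedness of formal models] \label{thmi:bounded}
Fix $n$ and $d$. Consider, over all non-archimedean fields $K$, the formal models $\fX$ of smooth proper rigid spaces of pure dimension $n$ whose special fiber is projective of degree $\leq d$. Then (Theorem~\ref{thm:bounded}):
\begin{enumerate}[\hphantom{xxx}(a)]
  \item There are an $I$-adically complete noetherian ring $R$, with $R/I$ of finite type over $\ZZ$, and a flat proper formal scheme $\cX$ over $R$, such that every $\fX$ is the base change of $\cX$ along a continuous homomorphism $R\to\cO_K$.
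  \item The generic fibers of these models have only finitely many Hodge diamonds.
\end{enumerate}
\end{thmi}

Conrad and Gabber used the versal deformation of one special fiber to put a proper rigid space in a family over a discretely valued field; see \cite[Corollary~13.16]{BMS}. We adapt their idea to all special fibers and all primes at once, by constructing versal deformations along the strata of a Hilbert scheme over $\ZZ$. Non-reduced projective schemes of given degree do not form a bounded family, so we also have to bound the Hilbert polynomials of those which occur as special fibers.

The passage to Theorem~\ref{thmi:HS} goes as follows. The Hodge numbers of the generic fibers define constructible functions on an open subset of $\Spec R$. If an irreducible closed subset of $\Spec R$ meets $V(I)$ in characteristic zero, then its generic point is the kernel of a continuous map $R\to\CC[\![t]\!]$, and Achinger's theorem applies. Otherwise it meets $V(I)$ over finitely many primes only, and we discard these. The second case can occur even if the generic point has characteristic zero, as for $V(x-p)\subseteq\Spec\ZZ[\![x]\!]$. Petrov's examples lie on subsets of this type. A variant of his construction shows that the dependence on $d$ is necessary.

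\begin{thmi}[Small residue characteristic] \label{thmi:sharp}
Let $p\equiv 2 \bmod 5$ be an odd prime, and let $K=W(\overline{\FF}_p)[1/p]$.
\begin{enumerate}[\hphantom{xxx}(a)]
  \item (Proposition~\ref{prop:fourfold}, Corollary~\ref{cor:lower}) There is a smooth proper rigid fourfold over $K$ with $h^{3,0}\neq h^{0,3}$ and with good projective reduction of degree $\leq Cp$, for an absolute constant $C$. Hence $p_0(n,d)$ grows at least linearly in $d$ for each $n\geq 4$.
  \item (Corollary~\ref{cor:relations}) Serre duality and \eqref{eqn:linear} generate all linear relations among the Hodge numbers of $n$-dimensional rigid spaces over $K$ with good projective reduction.
\end{enumerate}
\end{thmi}

Two questions remain open. Our proof uses noetherian induction in $\Spec R$ and gives no explicit value of $p_0(n,d)$. Can one take it polynomial in $d$? We also do not know whether $h^{2,0}=h^{0,2}$ holds for singular projective reduction over a $p$-adic field when $p\leq p_0$.

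In \S\ref{s:versal} we construct the versal families, and in \S\ref{s:generic} we study their generic fibers. Theorems~\ref{thmi:bounded}, \ref{thmi:HS} and \ref{thmi:sharp} are proved in \S\ref{s:bounded}, \S\ref{s:HS} and \S\ref{s:small}, respectively.


\section{\texorpdfstring{Versal families over $\ZZ$}{Versal families over Z}}
\label{s:versal}

A non-archimedean field $K$ is a field complete for a non-trivial non-archimedean absolute value. We write $\fm$ for the maximal ideal of $\cO_K$ and $k=\cO_K/\fm$. Formal models are admissible, that is, flat and topologically of finite presentation over $\cO_K$.

\subsection{Formal families}

\begin{defin}
A \emph{formal family} $(R,I,\cX)$ consists of a noetherian ring $R$, complete with respect to an ideal $I$ such that $R/I$ is of finite type over $\ZZ$, and an $I$-adic formal scheme $\cX$ flat over $R$ such that $\cX\otimes R/I$ is projective over $R/I$. A \emph{point} of the family is a homomorphism $\phi\colon R\to\cO_K$ with $\phi(I)\subseteq\fm$, where $K$ is a non-archimedean field.
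\end{defin}

Since $I$ is finitely generated, we have $\phi(I)\subseteq\varpi\cO_K$ for some non-zero $\varpi\in\fm$. The schemes $\cX\otimes_R\cO_K/\varpi^r$ then form an admissible formal scheme $\fX_\phi$ with projective special fiber. Its generic fiber is a proper rigid space, which we denote by $X_\phi$.

\subsection{Obstruction theory}

Let $\cY$ be a flat projective scheme over a noetherian ring $A$. For an $A$-module $M$ put
\[
  T^i(M)=\Ext^i_{\cY}(L_{\cY/A},\cO_{\cY}\otimes_A M).
\]
We use the following consequence of \cite[III.2.1--2.2]{Illusie} and of base change for the cotangent complex of a flat morphism. Let $B$ be a ring with ideals $M\subseteq\mathfrak n$ such that $\mathfrak nM=0$ and $B/\mathfrak n$ is an $A$-algebra. Let $Z$ be a flat $B/M$-scheme with an isomorphism $Z\otimes B/\mathfrak n\simeq\cY\otimes_A B/\mathfrak n$. Then there is a class in $T^2(M)$ which vanishes if and only if $Z$ has a flat lifting to $B$. In that case the isomorphism classes of liftings form a torsor under $T^1(M)$. The class and the torsor structure are functorial in these data. The ring $B$ need not be noetherian.

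\begin{lemma} \label{lemma:strata}
Let $S$ be a scheme of finite type over $\ZZ$ and let $\cY\to S$ be flat and projective. Then $S$ has a finite partition into affine locally closed subschemes $\Spec A$ such that:
\begin{enumerate}[(i)]
  \item $A=\Lambda/\ell\Lambda$, where $\Lambda$ is a smooth $\ZZ$-algebra and $\ell$ is zero or a prime;
  \item for the restriction of $\cY$ to $A$ and $i=1,2$, the module $T^i(A)$ is finite free, and $T^i(A)\otimes_AM\simeq T^i(M)$ for all $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By noetherian induction it suffices to find one non-empty open subset with these properties when $S=\Spec A$ is integral. Such an $S$ is generically smooth over $\ZZ$ or over some $\FF_\ell$. In the second case, a standard smooth presentation lifts to $\ZZ$. This gives (i).

The complex $L_{\cY/A}$ is bounded above with coherent cohomology. As $\cY$ is projective, there is a perfect complex $E$ with a map $E\to L_{\cY/A}$ whose cone lies in degrees $\leq-4$. By flatness and the projection formula,
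\[
  T^i(M)=H^i\bigl(R\Gamma(\cY,E^\vee)\otimes^L_AM\bigr) \quad\text{for } i\leq 2.
\]
The complex $R\Gamma(\cY,E^\vee)$ is perfect, and its cohomology modules become free after inverting a non-zero element of $A$. This gives (ii).
\end{proof}

\subsection{The versal family}

The next proof is a relative version of Schlessinger's construction of a hull \cite{Schlessinger}.

\begin{thm} \label{thm:versal}
Let $\cY\to S$ be as in Lemma~\ref{lemma:strata}. There is a formal family $(R,I,\cX)$, with $\cX\otimes R/I$ a base change of $\cY$, having the following property. If $K$ is a non-archimedean field and $\fX$ is an admissible formal $\cO_K$-scheme whose special fiber is isomorphic to $\cY_s$ for some $s\in S(k)$, then $\fX\simeq\fX_\phi$ for a point $\phi\colon R\to\cO_K$.
\end{thm}

\begin{proof}
A finite disjoint union of formal families is a formal family. We may therefore assume that $S=\Spec A$ satisfies (i) and (ii). Let $e_1,\ldots,e_m$ be a basis of $T^1(A)$, and put
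\[
  Q=\Lambda[x_1,\ldots,x_m],\qquad \fa=(\ell,x_1,\ldots,x_m),\qquad \fb=(\ell)+(x_1,\ldots,x_m)^2.
\]

\emph{Step 1: the family.}
We construct ideals $\fa=J_0\supseteq J_1\supseteq\cdots$ of $Q$ and compatible flat liftings $\cX_r$ of $\cX_0=\cY$ to $R_r=Q/J_r$. Given $\cX_r$, let
\[
  o_r\in T^2(A)\otimes_A J_r/\fa J_r
\]
be the obstruction to lifting it to $Q/\fa J_r$. Let $J_{r+1}/\fa J_r$ be generated by the coordinates of $o_r$ in a basis of $T^2(A)$. Then $J_{r+1}$ is the smallest ideal $J$ between $\fa J_r$ and $J_r$ such that $\cX_r$ lifts to $Q/J$. Let $\cX_{r+1}$ be a lifting to $R_{r+1}$.

Only the choice of $\cX_1$ needs care. The scheme $\cY$ has a trivial lifting to $Q/\fb=A\oplus\bigoplus Ax_i$, so $J_1\subseteq\fb$. The map $T^1(\fa/J_1)\to T^1(\fa/\fb)$ is surjective by (ii). We can thus choose $\cX_1$ so that its restriction to $Q/\fb$ differs from the trivial lifting by $\sum e_i\otimes x_i$.

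By construction $\fa^{r+1}\subseteq J_r$. We claim that $J_{r+1}+\fa^{r+1}=J_r$, which is clear for $r=0$. If the claim holds for $r-1$, then
\[
  \fa J_{r-1}=\fa J_r+\fa^{r+1}\subseteq J_{r+1}+\fa^{r+1}\subseteq J_r.
\]
Restricting $\cX_{r+1}$ gives a lifting of $\cX_{r-1}$ to $Q/(J_{r+1}+\fa^{r+1})$, so the claim for $r$ follows from the minimality of $J_r$. Consequently $R=\varprojlim R_r$ is a quotient of the $\fa$-adic completion of $Q$, and $R/I^{r+1}=R_r$ for $I=\fa R$. The schemes $\cX_r$ define a formal family $(R,I,\cX)$.

\emph{Step 2: comparison modulo $\varpi$.}
Let $\fX$ and $s\colon A\to k$ be as in the statement. As $\Lambda$ is smooth over $\ZZ$ and $\cO_K$ is henselian, the map $\Lambda\to k$ lifts to $\Lambda\to\cO_K$. The field $k$ is the filtered colimit of the rings $\cO_K/\varpi$, where $\varpi$ runs through the non-zero elements of $\fm$ dividing $\ell$. By finite presentation \cite[IV, 8.8.2]{EGA}, there is such a $\varpi$ with
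\[
  \fX\otimes\cO_K/\varpi\simeq\cY\otimes_A\cO_K/\varpi.
\]
Write $V_r=\cO_K/\varpi^r$, and let $\phi_1\colon R_0=A\to V_1$ be the induced map.

\emph{Step 3: lifting.}
Suppose that we have a $\Lambda$-algebra map $\phi_r\colon R_{r-1}\to V_r$ and an isomorphism $\phi_r^*\cX_{r-1}\simeq\fX\otimes V_r$ lifting those of Step~2. Lift $\phi_r$ to a $\Lambda$-algebra map $\psi\colon Q\to V_{r+1}$, and put $M=\varpi^rV_{r+1}$. Then $\psi(\fa)\subseteq\varpi V_{r+1}$ and $\psi(J_{r-1})\subseteq M$, so $\psi$ induces an $A$-linear map $J_{r-1}/\fa J_{r-1}\to M$. This map carries $o_{r-1}$ to the obstruction to lifting $\fX\otimes V_r$ to $V_{r+1}$, which is zero. By (ii), $\psi$ kills the coordinates of $o_{r-1}$, and so it factors through $R_r$.

Now $\fX\otimes V_{r+1}$ and $\psi^*\cX_r$ are two liftings of $\fX\otimes V_r$. Their difference has the form $\sum e_i\otimes v_i$ with $v_i\in M$. Define the $\Lambda$-algebra map $\psi'\colon Q\to V_{r+1}$ by $\psi'(x_i)=\psi(x_i)+v_i$. Since $\varpi M=0$, the maps $\psi$ and $\psi'$ agree on $\fb\supseteq J_r$. Hence $\psi'$ also factors through $R_r$.

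Under the ring isomorphism
\[
  V_{r+1}\times_{V_r}V_{r+1}\simeq V_{r+1}\times_{V_1}(V_1\oplus M),
\]
the pair $(\psi,\psi')$ has second component $R_r\to Q/\fb\to V_1\oplus M$, $x_i\mapsto v_i$. The difference of the liftings $\psi'^*\cX_r$ and $\psi^*\cX_r$ is the class of the pull-back of $\cX_r$ along this component (cf.\ \cite[(2.17)]{Schlessinger}). By the choice of $\cX_1$, it equals $\sum e_i\otimes v_i$. Thus $\psi'^*\cX_r\simeq\fX\otimes V_{r+1}$ as liftings, and we set $\phi_{r+1}=\psi'$. The limit of the $\phi_r$ is the required point.
\end{proof}

We recall the theorems of Macaulay and Gotzmann \cite{Gotzmann}. The Hilbert polynomial of a non-empty closed subscheme $Y$ of a projective space has a unique expression
\begin{equation} \label{eqn:gotzmann}
  P(m)=\sum_{j=1}^{s}\binom{m+a_j-j+1}{a_j},\qquad a_1\geq\cdots\geq a_s\geq 0,
\end{equation}
and the ideal sheaf of $Y$ is $s$-regular.

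\begin{cor} \label{cor:versal-P}
For every Hilbert polynomial $P$ there is a formal family such that the formal schemes $\fX_\phi$ are exactly the admissible formal schemes whose special fiber has a projective embedding with Hilbert polynomial $P$.
\end{cor}

\begin{proof}
The Hilbert function of such a special fiber is non-decreasing, and by $s$-regularity it takes the value $P(s)$ at $s$. So the special fiber spans a linear space of dimension less than $P(s)$. Apply Theorem~\ref{thm:versal} to the universal family over ${\rm Hilb}^P(\PP^{P(s)-1}_\ZZ)$.
\end{proof}


\section{Generic fibers in a formal family}
\label{s:generic}

Fix a formal family $(R,I,\cX)$ and an integer $n$. We show that the smoothness and the Hodge cohomology of $X_\phi$ are governed by the prime ideal $\ker\phi\in\Spec R$.

\subsection{Cohomology and base change}

Let $\Spf B\subseteq\cX$ be an affine open. The ring $B$ is noetherian and flat over $R$, and is a quotient of a restricted power series ring $R\langle z_1,\ldots,z_m\rangle$. For a point $\phi$, let $\Spf B_\phi\subseteq\fX_\phi$ be the corresponding open, and let $B_K=B_\phi[1/\varpi]$ be its affinoid algebra. We call a coherent sheaf $\cF$ on $\cX$ \emph{free along $\phi$} if, for all such $B$, the module $\cF(\Spf B)$ is free (possibly zero) at every prime in the image of $\Spec B_K\to\Spec B$. We write $\cF_K$ for the sheaf induced by $\cF$ on $X_\phi$.

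\begin{lemma} \label{lemma:base-change}
If $\cF$ is free along $\phi$, then the natural map
\[
  R\Gamma(\cX,\cF)\otimes^L_RK\to R\Gamma(X_\phi,\cF_K)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
For $C\in D^-(R)$, let $\Phi(C)=R\varprojlim\,(C\otimes^L_R\cO_K/\varpi^r)$ be the derived completion of $C\otimes^L_R\cO_K$. If $C$ has finitely generated cohomology, a resolution by finite free modules shows that $\Phi(C)=C\otimes^L_R\cO_K$. If $M$ is a finite $B$-module, a resolution by finite free $B$-modules is $R$-flat, and therefore
\begin{equation} \label{eqn:Phi}
  \Phi(M)=M\otimes^L_BB_\phi.
\end{equation}

Let $C$ be the ordered \v{C}ech complex of $\cF$ for a finite affine cover of $\cX$. Its cohomology is finitely generated \cite[III, 3.4.2]{EGA}. Let $C_\phi$ be the corresponding \v{C}ech complex on $\fX_\phi$. Its terms are finite sums of finitely presented modules $M\otimes_BB_\phi$, so they are derived complete. We obtain a map $\Phi(C)\to C_\phi$ compatible with the stupid filtrations. By \eqref{eqn:Phi}, it is given on graded pieces by the maps $M\otimes^L_BB_\phi\to M\otimes_BB_\phi$. These become isomorphisms after inverting $\varpi$, because $\cF$ is free along $\phi$. Hence $C\otimes^L_RK\simeq C_\phi[1/\varpi]$, and the last complex computes $R\Gamma(X_\phi,\cF_K)$ by Tate acyclicity.
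\end{proof}

\subsection{The smooth locus and the Hodge algebra}

\begin{prop} \label{prop:smooth}
There is an open subset $U\subseteq\Spec R$ such that, for every point $\phi$, the space $X_\phi$ is smooth of pure dimension $n$ if and only if $\ker\phi\in U$. In this case the sheaves $\Omega^i_{\cX/R}$ of continuous differentials are free along $\phi$.
\end{prop}

\begin{proof}
For an affine open $\Spf B$, write $B=Q/\fc$ with $Q=R\langle z_1,\ldots,z_m\rangle$. Consider the conormal map $\delta\colon\fc/\fc^2\to B^m$, whose cokernel is $\Omega=\Omega^1_{B/R}$. Let $\mathfrak h\subseteq B$ be the ideal of all $b$ such that multiplication by $b$ on $\fc/\fc^2$ factors through $\delta$; this is a variant of Elkik's ideal \cite{Elkik}. It is the annihilator of the functor
\[
  M\mapsto\cok\bigl(\Hom(B^m,M)\to\Hom(\fc/\fc^2,M)\bigr).
\]
Different presentations give homotopy equivalent two-term complexes, so $\mathfrak h$ depends only on $B$. It is also the annihilator of the class of the identity for $M=\fc/\fc^2$, so it commutes with the flat maps $B\to B\langle 1/g\rangle$. Therefore the ideals
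\[
  \mathfrak h\cdot{\rm Fitt}_n(\Omega)\cdot{\rm Ann}({\rm Fitt}_{n-1}(\Omega))
\]
define a closed formal subscheme $\Sigma\subseteq\cX$. A prime $x$ of $B$ does not contain this product if and only if $\delta$ is split injective at $x$ with cokernel of rank $n$. Equivalently, $\delta\otimes\kappa(x)$ is injective with cokernel of dimension $n$.

Formula \eqref{eqn:Phi} also holds for the ring $Q$ and the $Q$-module $B$, and gives $B\otimes^L_QQ_\phi=B_\phi$. Thus $\fc\otimes_QQ_\phi$ is the kernel of $Q_\phi\to B_\phi$, and $\delta\otimes_BB_K$ is the conormal map of ${\rm Sp}\,B_K$ in the unit polydisc. By the Jacobian criterion, $X_\phi$ is smooth of pure dimension $n$ if and only if $(\cO_\Sigma)_K=0$. This condition implies that $\Omega^1_{\cX/R}$ and its exterior powers are free along $\phi$.

Let $U$ be the complement of the support of the finite $R$-module $H^0(\cX,\cO_\Sigma)$. If $\ker\phi\in U$, then an element of $R\setminus\ker\phi$ kills $\cO_\Sigma$, and so $(\cO_\Sigma)_K=0$. Conversely, if $(\cO_\Sigma)_K=0$, then $\cO_\Sigma$ is free along $\phi$, and Lemma~\ref{lemma:base-change} gives $R\Gamma(\cX,\cO_\Sigma)\otimes^L_RK=0$. By Nakayama's lemma the localization of $R\Gamma(\cX,\cO_\Sigma)$ at $\ker\phi$ vanishes. Hence $\ker\phi\in U$.
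\end{proof}

The \emph{Hodge algebra} of a smooth proper rigid space $X$ is the bigraded algebra $H(X)$ with components $H^{i,j}(X)=H^j(X,\Omega^i_X)$.

\begin{prop} \label{prop:algebra}
Let $\fp\in U$. There are a dense affine open $\Spec A\subseteq\Spec R/\fp$ contained in $U$ and a bigraded $A$-algebra $\cH$ with finite free components such that
\[
  \cH\otimes_AK\simeq H(X_\phi)
\]
as bigraded algebras, for every point $\phi\colon R\to\cO_K$ with $\ker\phi\in\Spec A$.
\end{prop}

\begin{proof}
Let $C^i$ be the ordered \v{C}ech complex of $\Omega^i_{\cX/R}$. The sum of the $C^i$ is an algebra under cup product, so the modules $\cH^{i,j}=H^j(C^i\otimes^L_RA)$ with $i,j\geq0$ form a bigraded algebra. They are finitely generated and almost all zero. After shrinking $\Spec A$ they are all free, and then $\cH^{i,j}\otimes_AK=H^j(C^i\otimes^L_RK)$ for $j\geq0$. By Proposition~\ref{prop:smooth} and Lemma~\ref{lemma:base-change}, the right hand side is $H^{i,j}(X_\phi)$. The identification is induced by a multiplicative map of \v{C}ech complexes.
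\end{proof}

\subsection{Discretely valued points}

\begin{lemma} \label{lemma:arc}
Let $\fp\subseteq\fq$ be primes of $R$ with $I\subseteq\fq$. There are a complete discrete valuation ring $V$ with algebraically closed residue field and a point $\psi\colon R\to V$ with $\ker\psi=\fp$ and $\psi^{-1}(\fm)=\fq$. If $\fq\cap\ZZ=0$, one can take $V=\CC[\![t]\!]$.
\end{lemma}

\begin{proof}
If $\fp\neq\fq$, the local domain $(R/\fp)_\fq$ is dominated by a discrete valuation ring of its fraction field \cite[II, 7.1.7]{EGA}; let $V_0$ be the completion of this ring. If $\fp=\fq$, let $V_0=\kappa(\fq)[\![t]\!]$. In both cases $R\to V_0$ has kernel $\fp$ and center $\fq$, and we obtain $V$ by enlarging the residue field \cite[$0_{\rm III}$, 10.3.1]{EGA}.

If $\fq\cap\ZZ=0$, then $V_0\simeq\kappa[\![t]\!]$ for a field $\kappa$ of characteristic zero. The ring $R$ is the limit of a sequence of countable rings, so $\kappa$ has at most the cardinality of the continuum. It therefore embeds in $\CC$.
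\end{proof}

\begin{cor} \label{cor:discrete}
Let $X$ be a smooth proper rigid space of pure dimension $n$ over $K$, having a model whose special fiber is projective with Hilbert polynomial $P$. Then there is a space with the same properties and the same Hodge numbers over a complete discretely valued field which has the same characteristic as $K$ and an algebraically closed residue field.
\end{cor}

\begin{proof}
Write $X=X_\phi$ in the family of Corollary~\ref{cor:versal-P}, and apply Lemma~\ref{lemma:arc} to $\fp=\ker\phi$ and $\fq=\phi^{-1}(\fm)$. By Propositions~\ref{prop:smooth} and~\ref{prop:algebra}, the space $X_\psi$ is as required.
\end{proof}


\section{Boundedness of formal models}
\label{s:bounded}

We now bound the Hilbert polynomial in terms of the degree. The projective embedding gives lower bounds for its coefficients. Upper bounds come from a second model, whose special fiber is reduced. The independence of the Hilbert polynomial of the model is an idea of Li \cite{Li}, and the induction is that of Mumford \cite[Lecture~14]{Mumford} and Kleiman \cite{Kleiman}.

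\begin{prop} \label{prop:hilbert}
Fix $n$ and $d$. Let $Y\subseteq\PP^r_k$ be a closed subscheme of degree $\leq d$ which is the special fiber of a formal model $\fX$ of a smooth rigid space of pure dimension $n$. Then the Hilbert polynomial $P$ of $Y$ lies in a finite set depending only on $n$ and $d$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:discrete} we may assume that $K$ is discretely valued. After a finite extension of $K$, the reduced fiber theorem \cite{BLR} gives a finite morphism of formal models $\pi\colon\fX'\to\fX$, an isomorphism on generic fibers, such that the special fiber $Y'$ of $\fX'$ is reduced. By flatness, $Y'$ has pure dimension $n$. We equip it with the ample line bundle $\cO(1)=\pi^*\cO_Y(1)$.

Let $\varpi$ be a uniformizer. The coherent sheaf $\mathcal T=\pi_*\cO_{\fX'}/\cO_\fX$ is killed by a power of $\varpi$, and there is an exact sequence
\[
  0\to\mathcal T[\varpi]\to\cO_Y\to\pi_*\cO_{Y'}\to\mathcal T/\varpi\mathcal T\to0.
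\]
The class $[\mathcal T/\varpi\mathcal T]-[\mathcal T[\varpi]]$ in the Grothendieck group of coherent sheaves on $Y$ is additive in $\mathcal T$ and vanishes for sheaves killed by $\varpi$. It is therefore zero, and $Y'$ also has Hilbert polynomial $P$.

Adjoin to $k$ the coefficients of $n$ generic linear forms. For $0\leq i\leq n$, let $Y_i\subseteq Y$ and $Y'_i\subseteq Y'$ be cut out over this field by the first $n-i$ forms. A generic hyperplane contains no associated point, so $Y_i$ and $Y'_i$ have the same Hilbert polynomial $P_i$, where
\[
  P_n=P,\qquad P_{i-1}(m)=P_i(m)-P_i(m-1).
\]
Up to a purely transcendental field extension, $Y'_i$ is the generic fiber of an incidence scheme which is smooth over $Y'$. It is thus reduced, of pure dimension $i$. In particular $H^0(Y'_i,\cO(-1))=0$ for $i\geq1$. Since $Y'_0$ has length at most $d$, the restriction sequences give
\begin{equation} \label{eqn:h0}
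  h^0(Y'_i,\cO(m))\leq d\binom{m+i}{i}\qquad(m\geq0).
\end{equation}

We prove by induction on $i$ that $P_i$ lies in a finite set and that $\pi_*\cO_{Y'_i}$ is $m_i$-regular, where the set and the integer $m_i\geq0$ depend only on $i$ and $d$. This is clear for $i=0$. Let $i\geq1$ and put $m=m_{i-1}$.

The polynomial $P_{i-1}$ determines $P_i$ up to a constant. Write $P_i$ in the form \eqref{eqn:gotzmann}, which is possible because it is the Hilbert polynomial of the subscheme $Y_i$. Taking the first difference lowers each positive $a_j$ by one and deletes the terms with $a_j=0$. So the terms with $a_j\geq1$ are determined by $P_{i-1}$, while each remaining term equals $1$. It follows that $P_i(m)$ is bounded below.

By \cite[Lecture~14]{Mumford}, the $m$-regularity of the hyperplane section has two consequences. First, $H^j(Y'_i,\cO(m'))=0$ for $j\geq2$ and $m'\geq m-j$. Second, for $m'\geq m$ the numbers $h^1(Y'_i,\cO(m'))$ decrease strictly until they reach zero. The first gives
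\[
  P_i(m)=h^0(Y'_i,\cO(m))-h^1(Y'_i,\cO(m)).
\]
By \eqref{eqn:h0}, $P_i(m)$ is bounded above, so $P_i$ lies in a finite set. The same equality now bounds $h^1(Y'_i,\cO(m))$, say by $b$. By the second consequence we may take $m_i=m+b+1$.
\end{proof}

\begin{thm} \label{thm:bounded}
For all $n$ and $d$ there is a formal family such that every formal model of a smooth rigid space of pure dimension $n$, with special fiber projective of degree $\leq d$, is of the form $\fX_\phi$. These rigid spaces have only finitely many Hodge diamonds.
\end{thm}

\begin{proof}
Take the disjoint union of the families of Corollary~\ref{cor:versal-P} for the finitely many polynomials of Proposition~\ref{prop:hilbert}. By noetherian induction, $U$ is covered by finitely many of the subsets $\Spec A$ of Proposition~\ref{prop:algebra}. On each of them the Hodge numbers are constant.
\end{proof}


\section{Hodge symmetry in large residue characteristic}
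\label{s:HS}

Fix $n$. A \emph{Lefschetz element} of a bigraded algebra $H$ with finite free components is an element $\omega\in H^{1,1}$ such that $\omega^{n-i-j}\colon H^{i,j}\to H^{n-j,n-i}$ is bijective for all $i,j\geq0$ with $i+j\leq n$. Over a field this is a Zariski open condition on $\omega$. The existence of a Lefschetz element is therefore unaffected by an extension of infinite fields.

The following proposition is essentially contained in \cite[\S5]{Achinger}. It is our only input from Hodge theory.

\begin{prop} \label{prop:char0}
Let $X$ be a smooth proper rigid space of pure dimension $n$ over $\CC(\!(t)\!)$ with projective reduction. Then $X$ satisfies \eqref{eqn:HS}, and $H(X)$ has a Lefschetz element.
\end{prop}

\begin{proof}
The first assertion is \cite[Theorem~5.4]{Achinger}. Its proof shows that, after a finite extension of the base field, $X$ has a strictly semistable model $\fX$ with projective special fiber $Y$. The relative log Hodge cohomology groups of $\fX$ are finite free, and their reductions are the log Hodge cohomology groups of $Y$; this is \cite[Corollary~5.2]{Achinger}, based on \cite{IKN}.

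By the log hard Lefschetz theorem \cite[Theorem~9.14]{Nakkajima}, the class of an ample line bundle is a Lefschetz element of the log Hodge algebra of $Y$, as explained in the proof of \cite[Theorem~5.3]{Achinger}. By Nakayama's lemma, any lift of this class is a Lefschetz element of the log Hodge algebra of $\fX$. It remains one after inverting $t$.
\end{proof}

\begin{thm} \label{thm:HS}
For all $n$ and $d$ there is an integer $N\geq1$ with the following property. Let $K$ be a non-archimedean field such that $N$ is invertible in $k$, and let $X$ be a smooth proper rigid space over $K$ of pure dimension $n$, with projective reduction of degree $\leq d$. Then $X$ satisfies \eqref{eqn:HS}, and $H(X)$ has a Lefschetz element.
\end{thm}

\begin{proof}
Let $(R,I,\cX)$ be the family of Theorem~\ref{thm:bounded}. Every $X$ as in the statement is of the form $X_\phi$ with $\ker\phi\in U$. For each $\fp\in U$ we shall find a dense open $Z_\fp\subseteq V(\fp)\cap U$ and an integer $N_\fp\geq1$ such that the conclusion holds for $X_\phi$ whenever $\ker\phi\in Z_\fp$ and $N_\fp$ is invertible in $k$. By noetherian induction finitely many $Z_\fp$ cover $U$, and we let $N$ be the product of the corresponding $N_\fp$.

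Suppose first that $\fp+I$ contains a positive integer, and call it $N_\fp$. If $\ker\phi\supseteq\fp$, then $\phi(\fp+I)\subseteq\fm$, so $N_\fp=0$ in $k$. The requirement is thus vacuous for $Z_\fp=V(\fp)\cap U$.

Otherwise there is a prime $\fq\supseteq\fp+I$ with $\fq\cap\ZZ=0$. Lemma~\ref{lemma:arc} gives a point $\psi\colon R\to\CC[\![t]\!]$ with kernel $\fp$. The space $X_\psi$ has projective reduction, and it is smooth of pure dimension $n$ by Proposition~\ref{prop:smooth}. Let $A$ and $\cH$ be as in Proposition~\ref{prop:algebra}, so that
\[
  \cH\otimes_A\CC(\!(t)\!)\simeq H(X_\psi).
\]
By Proposition~\ref{prop:char0}, the modules $\cH^{i,j}$ and $\cH^{j,i}$ have the same rank, and $\cH$ has a Lefschetz element over $\CC(\!(t)\!)$. The fraction field of $A$ is an infinite subfield of $\CC(\!(t)\!)$, so there is one over this fraction field. After inverting its denominators and finitely many determinants, we obtain a Lefschetz element over $A$ itself. Put $Z_\fp=\Spec A$ and $N_\fp=1$. For $\ker\phi\in Z_\fp$ we have $H(X_\phi)\simeq\cH\otimes_AK$, and both conclusions follow.
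\end{proof}

Theorem~\ref{thmi:HS} follows with $p_0=N$. In degree one no condition on the residue characteristic is needed, and the theorem of Hansen and Li extends to arbitrary base fields of characteristic zero.

\begin{cor}
Let $K$ be any non-archimedean field of characteristic zero, and let $X$ be an equidimensional smooth proper rigid space over $K$ with projective reduction. Then $h^{1,0}(X)=h^{0,1}(X)$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:discrete} we may assume that $K$ is discretely valued with algebraically closed residue field. If this field has positive characteristic, the assertion is \cite[Theorem~1.2]{HansenLi}. Otherwise apply Theorem~\ref{thm:HS}.
\end{proof}


\section{Hodge symmetry in small residue characteristic}
\label{s:small}

In this section $p\equiv2\bmod5$ is an odd prime, $W=W(\overline{\FF}_p)$, $K=W[1/p]$ and $G=\mu_5(W)$. The formal abelian scheme below is an instance of Petrov's construction \cite[\S3]{Petrov}. We add the passage to a smooth fourfold and the estimate of the degree.

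\begin{prop} \label{prop:fourfold}
There is a smooth formal $W$-scheme $\fX$ of relative dimension four whose special fiber is projective of degree $\leq Cp$, with $C$ independent of $p$, and whose generic fiber $X$ has $h^{3,0}(X)>0=h^{0,3}(X)$.
\end{prop}

\begin{proof}
\emph{Step 1: a formal abelian fourfold.}
Let $\mathcal J$ be the Jacobian over $W$ of the curve $y^2=x^5+1$, on which $G$ acts by scaling $x$, and let $J$ be its special fiber. We have $H^1_{\rm cris}(J/W)=M_1\oplus M_2\oplus M_3\oplus M_4$, where $M_a$ has rank one and weight $a$, meaning that $\zeta\in G$ acts on it by $\zeta^a$. The Hodge filtration is $M_1\oplus M_2$, spanned by $dx/y$ and $x\,dx/y$. The Frobenius $F$ multiplies weights by $p\equiv2$, and its kernel modulo $p$ is the Hodge filtration. Hence
\[
  FM_1=pM_2,\qquad FM_2=pM_4,\qquad FM_4=M_3,\qquad FM_3=M_1.
\]
The lattice $M'=p^{-1}M_1\oplus M_2\oplus M_3\oplus M_4$ satisfies $pM'\subseteq FM'\subseteq M'$. By Dieudonn\'e theory, $M'=H^1_{\rm cris}(A/W)$ for an abelian surface $A$ with a $G$-action and an equivariant isogeny $A\to J$ of degree $p$. The kernel of $F$ on $M'/pM'$ is the reduction of $M_2\oplus M_3$. By Grothendieck--Messing theory \cite[V.1.10]{Messing}, this submodule defines a $G$-equivariant lifting of $A$ to a formal abelian scheme $\mathfrak A$ over $W$.

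Let $\fZ=\mathfrak A\times\widehat{\mathcal J}$, with special fiber $Z=A\times J$. The weights on $H^0(\fZ,\Omega^1)$ are $1,2,2,3$, and those on $H^1(\fZ,\cO)$ are $1,3,4,4$. Taking third exterior powers, we find
\begin{equation} \label{eqn:invariants}
  H^0(\fZ,\Omega^3)^G\neq0,\qquad H^3(\fZ,\cO)^G=0.
\end{equation}

\emph{Step 2: resolving the quotient.}
The fixed locus of $G$ consists of $25$ disjoint sections, and the action is free elsewhere. Near each section, choose \'etale coordinates $z_1,\ldots,z_4$ vanishing on it, of weights $1,2,2,3$. They define an \'etale map from an open subset of $\fZ/G$ to the formal completion of the toric scheme $\Spec W[z]^G$ along its special fiber. By toric resolution \cite[Chapter~11]{CLS}, there is a monomial ideal of $W[z]^G$, cosupported at the origin, whose blow-up is smooth over $W$. We choose its monomials independently of $p$. Blowing up its pull-backs at the $25$ sections gives $f\colon\fX\to\fZ/G$ with $\fX$ smooth over $W$.

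Toric resolutions satisfy $Rf_*\cO=\cO$, so $h^{0,3}(X)=0$ by \eqref{eqn:invariants}. Near a fixed section, the invariant $3$-forms are generated by forms
\[
  z^a\,d\log z_{i_1}\wedge d\log z_{i_2}\wedge d\log z_{i_3},
\]
where $z^a$ is an invariant monomial divisible by $z_{i_1}z_{i_2}z_{i_3}$. Such a monomial vanishes on every exceptional divisor, so these forms are regular on $\fX$. By \eqref{eqn:invariants}, $h^{3,0}(X)>0$.

\emph{Step 3: the degree.}
Let $D$ be the pull-back to $Z$ of the product theta divisor on $J\times J$, so that $D^4=24p$. The line bundle $\cO(2D)$ is ample and globally generated, and hence so is its norm $\cL$ on $Z/G$. The pull-back of $\cL$ to $Z$ is numerically equivalent to $10D$, so $\cL^4$ is a constant multiple of $p$.

For $j,m>0$ the group $H^j(Z/G,\cL^m)$ vanishes, being a direct summand of the cohomology of an ample line bundle on $Z$. By Castelnuovo--Mumford regularity, $H^0(\cL^m)\otimes H^0(\cL)\to H^0(\cL^{m+1})$ is surjective for $m\geq5$. Thus $\cL^5$ is very ample.

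The special fiber of $\fX$ is the blow-up of $Z/G$ in a finite subscheme whose length $c$ is independent of $p$. The ideal of this subscheme, twisted by $\cL^{5c}$, is globally generated. If $E$ denotes the exceptional divisor, it follows that $f^*\cL^{5(c+1)}(-E)$ is very ample. Its degree is at most $(5c+5)^4\cL^4$.
\end{proof}

\begin{cor} \label{cor:lower}
For $n\geq4$ there is $c_n>0$ such that any bound $p_0(n,d)$ as in Theorem~\ref{thmi:HS} satisfies $p_0(n,d)\geq c_nd$ for all large $d$.
\end{cor}

\begin{proof}
The product $X\times\PP^{n-4}$ violates \eqref{eqn:HS} and has projective reduction of degree $\leq C'p$, where $C'=\binom n4C$. For large $d$, the prime number theorem for arithmetic progressions gives a prime $p\equiv2\bmod5$ between $d/(2C')$ and $d/C'$.
\end{proof}

\begin{cor} \label{cor:relations}
The Hodge polynomials $h=\sum h^{i,j}x^iy^j$ of rigid spaces of pure dimension $n$ over $K$ with good projective reduction span the space $V_n\subseteq\QQ[x,y]$ defined by Serre duality, $(xy)^nh(x^{-1},y^{-1})=h(x,y)$, and the relations \eqref{eqn:linear}.
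\end{cor}

\begin{proof}
These polynomials lie in $V_n$ by \cite[Proposition~2.1]{Petrov}. Write $V_n=V_n^+\oplus V_n^-$ for the decomposition into symmetric and antisymmetric parts. By Kotschick and Schreieder \cite{KS}, $V_n^+$ is spanned by the Hodge polynomials of products of copies of $\PP^1$, $\PP^2$ and an elliptic curve. Such products exist over $W$.

Let $h\in V_n^-$ and write $h=(x-y)g$ with $g$ symmetric. The relations \eqref{eqn:linear} say that $(x\partial_x-y\partial_y)h$ vanishes for $x=y$, that is, $g(x,x)=0$. As $g$ is symmetric, it is then divisible by $(x-y)^2$. Serre duality and antisymmetry show that $h$ also vanishes for $xy=1$. Therefore
\[
  V_n^-=(x-y)^3(1-xy)\,V^+_{n-4},
\]
where the right hand side is zero for $n<4$. The antisymmetric part of the Hodge polynomial of the fourfold $X$ of Proposition~\ref{prop:fourfold} is non-zero, so it spans $V_4^-$. By the K\"unneth formula, the products of $X$ with the varieties above span $V_n/V_n^+$.
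\end{proof}

The vanishing of $V_n^-$ for $n<4$ shows that four is the least dimension of a counterexample with good reduction over a $p$-adic field.


\end{document}
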